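\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\pbl}[1]{\textsc{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\pk}{\mathrm{pk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ins}[1]{\mathsf{#1}\,}

\begin{document}

\title{Optimal Linear Layouts Parameterized \mbox{by Vertex Integrity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that \pbl{Optimal Linear Arrangement} and \pbl{Cutwidth} are in FPT
when parameterized by vertex integrity. This answers two parts of a question
of Gima et al.\ [TCS, 2022] and strengthens the known algorithms for vertex
cover. We adapt the method by which Hlin\v en\'y and Sankaran computed crossing
numbers: interchangeable parts of the graph are gathered into few clusters,
whose sizes are then found by integer programming. The other two problems of
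that question, \pbl{Bandwidth} and \pbl{Distortion}, behave differently. We
show that they are equivalent to a reachability problem for counter machines.
Hence they are in XP, but an FPT algorithm for either would solve in
subexponential time every problem that has a nondeterministic polynomial-time
linear-space algorithm.
\end{abstract}

\section{Introduction}

A linear layout problem asks to place the vertices of a graph on a line so that
the edges are short or overlap little. \pbl{Optimal Linear Arrangement} (OLA)
minimizes the total length of the edges, \pbl{Cutwidth} the largest number of
edges above a point, and \pbl{Bandwidth} the length of a longest edge.
\pbl{Distortion} is a variant of the last one in which no distance of the graph
may shrink. The definitions are given in Section~\ref{sec:def}. All four
problems are NP-hard; see~\cite{DPS} for a survey of the area.

Very few structural parameters are known to help with these problems. Fellows
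et al.~\cite{FLMRS} proved that \pbl{Cutwidth}, \pbl{Bandwidth},
\pbl{Distortion} and the related \pbl{Imbalance} are in FPT when parameterized
by the vertex cover size. Lokshtanov~\cite{Lok} later added OLA to this list,
using his algorithm for \pbl{Integer Quadratic Programming}. On the other hand,
\pbl{Bandwidth}~\cite{GHKKO} and \pbl{Cutwidth}~\cite{JJPS} are W[1]-hard
already for treedepth.

The standard parameter between these two is the \emph{vertex integrity} of a
graph $G$. It is the minimum, over all $S\subseteq V(G)$, of $|S|$ plus the
largest order of a component of $G-S$. Gima et al.~\cite{GHKKO} asked whether
the five layout problems stay in FPT under this parameter, and they settled
\pbl{Imbalance}. Since then, \pbl{Bandwidth} has been shown to be in FPT when
the components of $G-S$ are cliques~\cite{GKKMV}. Very recently, Jacobsen et
al.~\cite{JJPS} gave an XP algorithm for \pbl{Cutwidth} and again left
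membership in FPT open. Our main result is the following.

\begin{theorem}\label{thm:main}
\pbl{Optimal Linear Arrangement} and \pbl{Cutwidth}, including the computation
of an optimal layout, are in FPT when parameterized by vertex integrity.
\end{theorem}

We also determine the complexity of the two remaining problems. The problem
\pbl{Counter Run} asks whether a nondeterministic counter machine, started with
given counter values, can reach its final state within $T$ steps. All numbers
are unary, and the parameter is the size of the machine.

\begin{theorem}\label{thm:second}
Parameterized by vertex integrity, \pbl{Bandwidth} and \pbl{Distortion} are in
XP, and each of them is in FPT if and only if \pbl{Counter Run} is. In that
case, every language accepted by a nondeterministic Turing machine in
simultaneous polynomial time and linear space is decidable in deterministic
time $\cO(2^{\varepsilon N})$ for every $\varepsilon>0$, where $N$ is the input
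length.
\end{theorem}

\noindent
The last conclusion would give, for instance, a subexponential algorithm for
discrete logarithms on elliptic curves over prime fields. We stress that this
negative answer is conditional and that we do not prove W[1]-hardness. By the
stated equivalence, however, intractability of \pbl{Counter Run} is the weakest
assumption under which the answer can be negative.

\medskip
Theorem~\ref{thm:main} follows the approach of Hlin\v en\'y and
Sankaran~\cite{HS} to \pbl{Crossing Number} parameterized by vertex cover, which
in turn builds on~\cite{CRS,Lok}. They classify twin vertices by the cyclic
order of their edges in an unknown optimal drawing. Each class can be redrawn
as one tight bunch, after which the cost is quadratic in the class sizes. We
classify the components of $G-S$ by their linear order relative to $S$. The new
difficulty is that a component may have to be torn apart. We resolve it by an
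interchange argument from scheduling theory, due in its general form to Monma
and Sidney~\cite{MS}; see also \cite{AH,AK}.

\section{Basic Definitions}\label{sec:def}

Undirected graphs in this paper are simple. A \emph{layout} of an $n$-vertex
graph $G$ is a bijection $\pi:V(G)\to\{1,\dots,n\}$. The \emph{length} of an
edge $uv$ is $|\pi(u)-\pi(v)|$, and the $i$-th \emph{cut} consists of the edges
with exactly one end among the first $i$ vertices.

\begin{definition}
The problems OLA, \pbl{Cutwidth} and \pbl{Bandwidth} ask for a layout which
minimizes, respectively, the sum of the edge lengths, the largest size of a cut,
and the largest edge length.

Given a connected graph $G$ and an integer $d$, \pbl{Distortion} asks for a map
$\varphi:V(G)\to\mathbb R$ such that $|\varphi(u)-\varphi(v)|\geq\dist_G(u,v)$
for all vertices $u,v$, and $|\varphi(u)-\varphi(v)|\leq d$ for all edges $uv$.
\end{definition}

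If $G$ has vertex integrity at most $k$, then a witnessing set $S$ can be found
in FPT time~\cite{DDH}. We assume that $S$ is given, and we call the components
of $G-S$ \emph{pieces}. Two pieces $C,C'$ have the same \emph{type} if there is
an isomorphism from $G[S\cup C]$ to $G[S\cup C']$ fixing $S$ pointwise. Let
$h(\tau)$ be the number of pieces of type $\tau$. The graph $G[S]$ and the
function $h$ describe $G$ up to isomorphism.

A \emph{word} is a finite sequence of integers, its \emph{letters}. For a word
$A$, let $|A|$ be its length and $\sigma(A)$ the sum of its letters. The
\emph{area} $\ar(A)$ is the sum of all prefix sums of $A$. The \emph{peak}
$\pk(A)$ is the largest prefix sum, the empty prefix included.

The \emph{increment} of a vertex in a layout $\pi$ is the number of its
neighbours to the right minus the number of those to the left. Listing the
increments from left to right gives a word $w(\pi)$. Its $i$-th prefix sum is
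the size of the $i$-th cut, and an edge of length $\ell$ lies in exactly $\ell$
cuts. Hence OLA minimizes $\ar(w(\pi))$ and \pbl{Cutwidth} minimizes
$\pk(w(\pi))$.

\medskip
We use two results on integer programs with $t$ variables and bit length $L$.

\begin{theorem}[Lenstra~\cite{Len}, Kannan~\cite{Kan}]\label{thm:ILP}
An integer solution of a system of linear inequalities can be found, if there
is one, in time $t^{\cO(t)}\cdot L^{\cO(1)}$.
\end{theorem}

\begin{theorem}[Lokshtanov~\cite{Lok}]\label{thm:IQP}
Consider the integer quadratic program (IQP) of minimizing
$\vec z^T\vec Q\vec z+\vec p^T\vec z$ subject to $\vec A\vec z\leq\vec b$ and
$\vec z\in\mathbb Z^t$, with integer data. It can be solved in time
$f(t,\lambda)\cdot L^{\cO(1)}$, where $f$ is computable and $\lambda$ is the
largest absolute value of an entry of $\vec Q$, $\vec p$ or $\vec A$.
\end{theorem}

\section{Clustered Optimal Layouts}\label{sec:clustered}

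Fix a linear order of $S$, and consider only layouts that agree with it. The
vertices of $S$ divide such a layout into $|S|+1$ \emph{gaps}.

It is tempting to place equal pieces side by side, but this fails even inside
one gap. Let $S$ be ordered as $a,a',b,b'$, and let every piece be an edge $uv$
with $u$ adjacent to $a,a'$ and $v$ adjacent to $b,b'$. In the middle gap, with
$u$ before $v$, the increments of a piece are $-1,+1$. The area is then least
when all copies of $u$ precede all copies of $v$. We will show that it suffices
to cut the pieces at places which do not depend on the rest of the graph.

\begin{definition}
Two pieces $C,C'$ have the same \emph{pattern} in a layout $\pi$ if there is an
isomorphism from $G[S\cup C]$ to $G[S\cup C']$ which fixes $S$ pointwise and
preserves the order given by $\pi$. The pieces of one pattern form a
\emph{cluster}.
\end{definition}

A pattern is an ordered graph on at most $k$ vertices with $S$ marked, so there
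are $2^{\cO(k^2)}$ possible patterns. The pattern of a piece determines its type
and the increments of its vertices. In particular, it determines one (possibly
empty) word for each gap.

A \emph{shuffle} of several words is an interleaving which keeps the order
within each of them. The part of $w(\pi)$ in a gap is a shuffle of the words of
the pieces. Choosing another shuffle changes no pattern and no increment.

Let $F\in\{\ar,\pk\}$ be the objective. We define a total preorder $\preceq$ on
nonempty words by comparing the following keys:
\begin{itemize}
\item for $F=\ar$, the key of $A$ is $\sigma(A)/|A|$;
\item for $F=\pk$, it is $(0,\pk(A))$ if $\sigma(A)<0$, and
$(1,\sigma(A)-\pk(A))$ otherwise, with pairs compared lexicographically.
\end{itemize}
These are the classical sequencing rules of Smith and of Johnson
(cf.~\cite{MS}).

\begin{lemma}\label{lem:swap}
If $A\preceq B$, then $F(UABV)\leq F(UBAV)$ for all words $U,V$.
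\end{lemma}

\begin{proof}
For the area, $\ar(UABV)-\ar(UBAV)=\sigma(A)|B|-\sigma(B)|A|\leq0$. For the
peak, it suffices to show $\pk(AB)\leq\pk(BA)$, that is,
\[
\max\{\pk(A),\,\sigma(A)+\pk(B)\}\leq\max\{\pk(B),\,\sigma(B)+\pk(A)\}.
\]
If $\sigma(A),\sigma(B)<0$, both terms on the left are at most $\pk(B)$. If
$\sigma(A),\sigma(B)\geq0$, both are at most $\sigma(B)+\pk(A)$. Otherwise
$\sigma(A)<0\leq\sigma(B)$, and then $\pk(A)\leq\sigma(B)+\pk(A)$ and
$\sigma(A)+\pk(B)\leq\pk(B)$.
\qed\end{proof}

\begin{definition}\label{def:blocks}
Split a word $W$ into one-letter factors. As long as some factor $A$ is
immediately followed by a factor $B$ with $B\preceq A$, merge the leftmost such
pair into one factor. The final factors are the \emph{blocks} of $W$.
\end{definition}

\noindent
The blocks depend only on $W$ and $F$, and they strictly increase in $\preceq$
from left to right. The next lemma is the parallel-chains argument
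of~\cite{MS}, which we prove in the form we need.

\begin{lemma}\label{lem:shuffle}
Let $W$ be a shuffle of words $W_1,\dots,W_m$, and let $W^\circ$ be the
concatenation of all their blocks in any $\preceq$-nondecreasing order. Then
$W^\circ$ is also a shuffle of $W_1,\dots,W_m$, and $F(UW^\circ V)\leq F(UWV)$
for all words $U,V$.
\end{lemma}

\begin{proof}
The first claim holds because the blocks of each $W_i$ strictly increase.

For the second, we perform the merges of Definition~\ref{def:blocks} in
$W_1,\dots,W_m$ one at a time. We maintain a shuffle, initially $W$, in which
every current factor is contiguous. Suppose that the factors $A,B$ of $W_i$ are
to be merged, so $B\preceq A$. The shuffle contains a subword $AXB$, where $X$
consists of whole factors of the other words. If $X$ is empty, we do nothing.
If $X\preceq A$, we replace $AXB$ by $XAB$. Otherwise $B\preceq A\preceq X$, and
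we replace it by $ABX$. The result is a shuffle in which $AB$ and all other
factors are contiguous. By Lemma~\ref{lem:swap}, the value of $F$ in the context
$U,V$ has not increased.

In the end we have a concatenation of all the blocks. We turn it into $W^\circ$
by swapping adjacent blocks which are in the wrong order, and
Lemma~\ref{lem:swap} applies to every swap.
\qed\end{proof}

Call a vector $\vec z=(z_\alpha)$, indexed by the possible patterns,
\emph{admissible} if
\begin{equation}\label{eq:adm}
z_\alpha\in\mathbb Z,\quad z_\alpha\geq0,\qquad
\sum_{\alpha\text{ of type }\tau}z_\alpha=h(\tau)
\quad\text{for every type }\tau.
\end{equation}

\begin{definition}\label{def:clustered}
For each gap, take all pairs $(\alpha,B)$ of a pattern $\alpha$ and a block $B$
of its word in that gap. Sort them by $\preceq$ on $B$, breaking ties in a fixed
way. The \emph{clustered layout} $\pi_{\vec z}$ of an admissible vector $\vec z$
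is built as follows. Assign to each piece a pattern of its type, using each
$\alpha$ exactly $z_\alpha$ times. Then fill every gap by going through its
sorted pairs $(\alpha,B)$, and placing one after another the $z_\alpha$ vertex
sequences which correspond to $B$ in the pieces assigned to $\alpha$.
\end{definition}

\begin{corollary}\label{cor:clustered}
For every layout $\pi$ agreeing with the fixed order of $S$, there is an
admissible $\vec z$ such that $F(w(\pi_{\vec z}))\leq F(w(\pi))$.
\end{corollary}

\begin{proof}
By the first claim of Lemma~\ref{lem:shuffle}, in any clustered layout every
piece really has its assigned pattern. Let $\vec z$ list the cluster sizes of
$\pi$. The vertices of $S$ then have the same increments in $\pi$ and in
$\pi_{\vec z}$. Applying Lemma~\ref{lem:shuffle} to one gap after another
transforms $w(\pi)$ into $w(\pi_{\vec z})$ without increasing $F$.
\qed\end{proof}

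\section{Counting the Cost of a Clustered Layout}\label{sec:counting}

The sorted lists in Definition~\ref{def:clustered} do not depend on $\vec z$. We
can therefore write, simultaneously for all admissible $\vec z$,
\[
w(\pi_{\vec z})=A_1^{m_1}A_2^{m_2}\cdots A_r^{m_r},\qquad r\leq2^{\cO(k^2)},
\]
where each term is of one of two kinds:
\begin{itemize}
\item In a \emph{block term}, $A_j$ is a fixed block of a pattern $\alpha$ and
$m_j=z_\alpha$.
\item In a \emph{vertex term}, $m_j=1$ and $A_j$ is a single letter, the
increment of some $s\in S$. It equals $\delta_0+\sum_\alpha\delta_\alpha
z_\alpha$, where $\delta_0$ is contributed by the neighbours of $s$ in $S$, and
$\delta_\alpha$ by its neighbours in one piece of pattern $\alpha$.
\end{itemize}
In both cases $m_j\sigma(A_j)$ is an affine function of $\vec z$. Hence so is
the size of the cut just before the $j$-th term,
\[
H_j(\vec z):=\sum_{i<j}m_i\,\sigma(A_i).
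\]
The coefficients are integers which are computable from $G[S]$ and the patterns
and are bounded in terms of $k$.

\subsection{Integer Programming Formulations}

\begin{lemma}\label{lem:IQP}
For admissible $\vec z$, the sum of the edge lengths in $\pi_{\vec z}$ equals
\begin{equation}\label{eq:area}
\sum_{j=1}^r\left(m_j|A_j|\,H_j(\vec z)+\binom{m_j}2|A_j|\,\sigma(A_j)
+m_j\,\ar(A_j)\right).
\end{equation}
Twice this expression is a polynomial in $\vec z$ of degree at most two, whose
coefficients are integers bounded by a computable function of $k$.
\end{lemma}

\begin{proof}
The copy of $A_j$ numbered $i\in\{0,\dots,m_j-1\}$ starts at prefix sum
$H_j+i\sigma(A_j)$. It thus contributes $|A_j|(H_j+i\sigma(A_j))+\ar(A_j)$ to the
area, and summing over $i$ gives~\eqref{eq:area}. In a block term only $m_j$ and
$H_j$ depend on $\vec z$, so the summand is quadratic. In a vertex term the
summand is $H_j+\sigma(A_j)$, which is affine.
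\qed\end{proof}

\begin{lemma}\label{lem:ILP}
Let $\vec z$ be admissible and $c\geq0$. All cuts of $\pi_{\vec z}$ have size at
most $c$ if and only if $H_j(\vec z)+\sigma(A_j)\leq c$ for every vertex term,
and
\[
H_j(\vec z)+\pk(A_j)\leq c,\qquad
H_j(\vec z)+(m_j-1)\,\sigma(A_j)+\pk(A_j)\leq c
\]
for every block term with $m_j\geq1$.
\end{lemma}

\begin{proof}
The largest prefix sum over the copy of $A_j$ numbered $i$ is
$H_j+i\sigma(A_j)+\pk(A_j)$. This is affine in $i$, so it is largest for $i=0$
or $i=m_j-1$.
\qed\end{proof}

The algorithms need only the numbers $h(\tau)$, which gives a stronger
statement.

\begin{theorem}[refinement of Theorem~\ref{thm:main}]
Let a graph $G$ of vertex integrity at most $k$ be given by $G[S]$ and the
binary numbers $h(\tau)$, in $L$ bits altogether. The optimum value, together
with an order of $S$ and a vector $\vec z$ for which $\pi_{\vec z}$ is optimal,
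can be computed in time $f(k)\cdot L^{\cO(1)}$ for OLA, where $f$ is computable,
and in time $2^{2^{\cO(k^2)}}\cdot L^{\cO(1)}$ for \pbl{Cutwidth}.
\end{theorem}

\begin{proof}
We try all orders of $S$. For each of them, every admissible vector defines a
layout of $G$, and by Corollary~\ref{cor:clustered} one of these layouts is
optimal for that order.

For OLA we minimize twice \eqref{eq:area} subject to \eqref{eq:adm}. This IQP
has $2^{\cO(k^2)}$ variables, and the numbers $h(\tau)$ occur only on the
right-hand sides. So Lemma~\ref{lem:IQP} and Theorem~\ref{thm:IQP} give the
claimed time.

For \pbl{Cutwidth} we also try all $2^{2^{\cO(k^2)}}$ sets $I$ of patterns,
requiring $z_\alpha\geq1$ for $\alpha\in I$ and $z_\alpha=0$ otherwise. With $I$
fixed, \eqref{eq:adm} and Lemma~\ref{lem:ILP} form a system of linear
constraints. We find the least feasible $c$ by binary search and
Theorem~\ref{thm:ILP}.
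\qed\end{proof}

From an explicitly given graph we obtain $S$ and $h$ in FPT time, and
Definition~\ref{def:clustered} turns $\vec z$ into a layout. This proves
Theorem~\ref{thm:main}.

\section{Bandwidth and Distortion}\label{sec:hard}

Once every single edge has a length limit, the swaps of Lemma~\ref{lem:swap} are
no longer available. We will see that pieces can then be forced to interlock
and to spell out a computation.

A \emph{counter machine} $M$ is a directed multigraph whose vertices are
\emph{states}, including an initial and a final one, and whose arcs are
\emph{transitions}. Each transition carries an instruction $\ins{skip}$,
$\ins{inc}c$, $\ins{dec}c$ or $\ins{zero}c$, where $c$ is a counter holding a
nonnegative integer. The instruction $\ins{dec}c$ requires $c>0$, and the test
$\ins{zero}c$ requires $c=0$. Let $|M|$ be the total number of states,
transitions and counters. An instance of \pbl{Counter Run} consists of $M$, the
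initial counter values and a step bound $T\geq1$, with the numbers in unary. The
parameter is $|M|$.

\subsection{From Counter Machines to Euler Tours}

We pass through the following problem, called \pbl{Ordered Tour}. The input is a
directed multigraph on $\{0,\dots,\Delta\}$, with loops allowed, in which every
vertex has equal in- and out-degree. It comes with an arc $e^*$ and a set $P$ of
ordered pairs of distinct arcs, such that the pairs not containing $e^*$ are
pairwise disjoint. We ask for a closed walk from $0$ which uses every arc exactly
once, and uses $e$ before $e'$ whenever $(e,e')\in P$.

\begin{lemma}\label{lem:tour}
\pbl{Counter Run} reduces in polynomial time to \pbl{Ordered Tour} with
$\Delta=\cO(|M|)$.
\end{lemma}

\begin{proof}
We first remove the zero tests by the budget technique of Czerwi\'nski et
al.~\cite{CLLLM}. Add to $M$ an unused counter $c_0$ with initial value $0$, and
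let $\beta$ be $T$ plus the largest initial value. The machine $M'$ has, for
every counter $c$, also a counter $\bar c$, initialized so that
$c+\bar c=\beta$. It has three more counters $t,a,u$ with initial values
$T,T,0$. Every transition of $M$ is replaced, using new inner states, by
$\ins{dec}t$ followed by
\begin{itemize}
\item nothing, for $\ins{skip}$;
\item $\ins{dec}\bar c;\ \ins{inc}c$, for $\ins{inc}c$;
\item $\ins{dec}c;\ \ins{inc}\bar c$, for $\ins{dec}c$;
\item the \emph{test} $\ins{dec}a;\ (\ins{dec}\bar c;\ins{inc}c;\ins{inc}u)^*;\
(\ins{dec}c;\ins{inc}\bar c;\ins{inc}u)^*$, for $\ins{zero}c$.
\end{itemize}
A star denotes a loop that may be repeated any number of times. At the final
state we also attach a cycle performing just the test of $c_0$.

We claim that the instance is positive if and only if $M'$ can reach the final
state with $u\geq2\beta T$. A run of $M$ with at most $T$ steps keeps all
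counters at most $\beta$. We simulate it, repeating every loop $\beta$ times,
and pad it to exactly $T$ tests using $c_0$. This gives $u=2\beta T$ in
$\cO(\beta T)$ steps. Conversely, every completed gadget and loop iteration
preserves $c+\bar c=\beta$, so a test adds at most $2\beta$ to $u$. There are at
most $T$ tests. Hence $u\geq2\beta T$ forces both loops of every test to be
repeated $\beta$ times, which means that $c=0$ before and after the test. We thus
get a run of $M$, and the counter $t$ limits it to $T$ steps.

Next we extend $M'$ to a machine $M''$ which starts in a new state $0$ with all
counters zero. We add new states $l,f,f'$, a state $l_c$ for each counter $c$ of
$M'$, and the following transitions, which carry $\ins{skip}$ unless stated
otherwise:
\begin{itemize}
\item $0\to l$, and one from $l$ to the initial state of $M'$;
\item for each $c$, the \emph{loading} transition $l\to l_c$, and $l_c\to l$
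with $\ins{inc}c$;
\item one from the final state of $M'$ to $f$;
\item $f\to f'$ with $\ins{dec}u$, the \emph{checking} transition $f'\to f$, and
$f\to0$.
\end{itemize}
In a positive instance, $M''$ has a run $W$ from $0$ back to $0$ which loads the
initial values, simulates $M$, and checks $2\beta T$ times. Its length is at most
an easily computed number $\Lambda=\cO(|M|\beta+\beta T)$.

The vertices of our multigraph are the $\cO(|M|)$ states of $M''$. Its
\emph{regular} arcs are the following copies of transitions:
\begin{itemize}
\item one copy $e^*$ of $f\to0$;
\item as many copies of $l\to l_c$ as the initial value of $c$ in $M'$;
\item $2\beta T$ copies $e$ of the checking transition, each with $(e,e^*)\in P$;
\item $\Lambda$ \emph{free} copies of every other $\ins{skip}$ or $\ins{inc}$
transition;
\item for every $\ins{inc}c$ transition and every $\ins{dec}c$ transition on the
same counter, $\Lambda$ disjoint pairs $(e,e')\in P$ of a new copy of the former
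and a new copy of the latter.
\end{itemize}
For every regular arc $pq$ we add two \emph{auxiliary} arcs $0p$ and $q0$. This
balances the degrees. We put $(e^*,e)\in P$ for all auxiliary arcs $e$.

Suppose that there is an ordered tour. Its part before $e^*$ uses only regular
arcs, and each decrement in it is preceded by its own paired increment. So this
part is a run of $M''$. It loads at most the initial values and contains all
checking arcs, hence it leaves $M'$ with $u\geq2\beta T$. Since $M'$ has no zero
tests, the same transitions can be executed from the full initial values. The
instance is therefore positive.

Conversely, take the run $W$ and match its decrements injectively with earlier
increments of the same counter. We realize matched steps by pairs from $P$, and
the other steps by the remaining kinds of regular arcs. The walk ends with $e^*$,
and each pair avoiding $e^*$ is used either entirely or not at all. We then
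traverse every unused regular arc $pq$ within its closed walk $0,p,q,0$, in an
order respecting $P$. Only the auxiliary arcs of $W$ are left. For cyclically
consecutive arcs $pq,qr$ of $W$, the arc $0q$ of the second and the arc $q0$ of
the first form a closed walk. These walks complete the tour.
\qed\end{proof}

\subsection{From Euler Tours to Layouts}

Given an instance of \pbl{Ordered Tour} with $\mu$ arcs, we define a graph $J$ on
three \emph{rows} $X,Y,Z$. An arc $e$ from $i$ to $j$ is represented by a
\emph{tile} with the vertices
\[
x^e_0,\dots,x^e_\Delta\in X,\qquad
y^e_i,\dots,y^e_{\Delta+j}\in Y,\qquad
z^e_\Delta,\dots,z^e_{2\Delta}\in Z,
\]
and all edges $x^e_py^e_q$ and $y^e_pz^e_q$ with $p\leq q$. For each
$(e,e')\in P$ we add the edge $x^e_\Delta y^{e'}_\Delta$. Each row also gets
$\Delta$ \emph{spare} vertices, and we add a perfect matching between the spare
vertices of $X$ and those of $Y$. As the degrees of the multigraph are balanced,
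every row has $m:=\mu(\Delta+1)+\Delta$ vertices.

A \emph{schedule} of $J$ is a map $\kappa$ sending each row bijectively onto the
\emph{columns} $0,\dots,m-1$, such that $\kappa(x)\leq\kappa(y)$ and
$\kappa(y)\leq\kappa(z)$ for all edges $xy$ and $yz$ with $x\in X$, $y\in Y$,
$z\in Z$. See Figure~\ref{fig:tiles}.

\begin{figure}[t]
\[
\begin{array}{c|ccccccccccc}
X~&~a&a&a&b&b&b&c&c&c&\cdot&\cdot\\
Y~&~a&a&a&a&a&b&b&c&c&\cdot&\cdot\\
Z~&~\cdot&\cdot&a&a&a&b&b&b&c&c&c
\end{array}
\]
\caption{The schedule of the tour $a=(0,2)$, $b=(2,1)$, $c=(1,0)$ for
$\Delta=2$. Dots are spare vertices. The boundary between two tiles in the middle
row records the common end of their arcs.}
\label{fig:tiles}
\end{figure}

\begin{lemma}\label{lem:tiles}
$J$ has a schedule if and only if there is an ordered tour.
\end{lemma}

\begin{proof}
Given a tour $e_0,\dots,e_{\mu-1}$, put each vertex with subscript $p$ in the
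tile of $e_t$ into the column $t(\Delta+1)+p$. This leaves free exactly the last
$\Delta$ columns of $X$ and $Y$ and the first $\Delta$ columns of $Z$. We put the
spare vertices there, with matched ones in equal columns, and obtain a schedule.

Now let $\kappa$ be a schedule, and consider the tile of an arc $e$ from $i$ to
$j$. Denote the columns it occupies in the three rows by
\[
\xi_0<\dots<\xi_\Delta,\qquad \eta_i<\dots<\eta_{\Delta+j},\qquad
\zeta_\Delta<\dots<\zeta_{2\Delta}.
\]
The sequences $\xi_p-p$, $\eta_p-p$ and $\zeta_p-p$ are nondecreasing. For
$i\leq p\leq\Delta$, one of the $Y$-vertices in the columns $\eta_i,\dots,\eta_p$
has subscript at least $p$, and it is adjacent to $x^e_0,\dots,x^e_p$. This and
the same argument for $Y,Z$ give
\begin{equation}\label{eq:sorted}
\xi_p\leq\eta_p\quad(i\leq p\leq\Delta),\qquad
\eta_p\leq\zeta_p\quad(\Delta\leq p\leq\Delta+j).
\end{equation}
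Consequently, for $0\leq p\leq\Delta$,
\begin{equation}\label{eq:chain}
\xi_p-p\ \leq\ \xi_\Delta-\Delta\ \leq\ \zeta_\Delta-\Delta\ \leq\
\zeta_{p+\Delta}-(p+\Delta),
\end{equation}
and so $\zeta_{p+\Delta}-\xi_p\geq\Delta$.

Add up these $\mu(\Delta+1)$ differences over all tiles. The total is at most the
sum of the last $\mu(\Delta+1)$ columns minus the sum of the first
$\mu(\Delta+1)$ columns, which is $\Delta\mu(\Delta+1)$. Hence equality holds
everywhere. In particular, the tiles fill the first $\mu(\Delta+1)$ columns of
$X$. By the matching of spare vertices, they fill the same columns of $Y$.

Equality in \eqref{eq:chain} gives an offset $o_e$ with $\xi_p=o_e+p$ and
$\zeta_p=o_e+p$ for all relevant $p$. By \eqref{eq:sorted},
$o_e\leq\eta_i-i\leq\eta_{\Delta+j}-(\Delta+j)\leq o_e$, so also $\eta_p=o_e+p$.
Row $X$ now shows that the offsets are $0,\Delta+1,\dots,(\mu-1)(\Delta+1)$. In
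row $Y$, the intervals $[o_e+i,\,o_e+\Delta+j]$ partition the first
$\mu(\Delta+1)$ columns, and their left ends come in the order of the offsets. In
this order, therefore, the first arc starts at $0$, each arc ends where the next
one starts, and the last one ends at $0$.

Finally, let $(e,e')\in P$. The vertex $y^{e'}_\Delta$ is adjacent to all
$Z$-vertices of its tile, so
$o_e\leq\kappa(x^e_\Delta)\leq\kappa(y^{e'}_\Delta)\leq o_{e'}+\Delta$. As the
offsets are distinct multiples of $\Delta+1$, we get $o_e<o_{e'}$.
\qed\end{proof}

It remains to hold the rows in place. As usual in bandwidth reductions
(e.g.,~\cite{Mon}), this is done by vertices of the largest possible degree.

\begin{lemma}\label{lem:frame}
\pbl{Ordered Tour} reduces in polynomial time both to \pbl{Bandwidth} and to
\pbl{Distortion} on connected graphs of vertex integrity $\cO(\Delta)$.
\end{lemma}

\begin{proof}
Put $R_3=Z$, $R_4=Y$ and $R_5=X$. Add to $J$ four rows $R_1,R_2,R_6,R_7$ of $m$
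new vertices each, and a path $s_0s_1\dots s_7$ of \emph{anchors}. A schedule is
extended to the new rows arbitrarily.

\smallskip
\emph{Bandwidth.} Join every vertex of $R_q$ to $s_{q-1}$ and $s_q$, and let the
bound be $b=m+1$. Number the positions from $0$. Given a schedule, put $s_q$ at
$qb$ and $v\in R_q$ at $(q-1)b+1+\kappa(v)$. The edges at anchors have length at
most $b$. For the edges of $J$, having length at most $b$ is precisely the
condition defining a schedule.

Conversely, consider a layout of bandwidth at most $b$. For $1\leq q\leq6$ the
anchor $s_q$ has $2b$ neighbours, so its closed neighbourhood fills the interval
of radius $b$ around it. For $2\leq q\leq6$, the intervals of $s_{q-1}$ and $s_q$
share exactly the $b+1$ vertices of $R_q\cup\{s_{q-1},s_q\}$. These two anchors
are thus $b$ apart, with $R_q$ between them. Up to reflection and translation,
$R_3,R_4,R_5$ occupy the positions described above, and so they define a
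schedule.

\smallskip
\emph{Distortion.} Instead of the previous edges, give every $v\in R_q$ two new
neighbours, its \emph{ports}, and join both ports to $s_{q-1}$ and $s_q$. Let
$d=4m$. Given a schedule, put $s_q$ at $qd$, put $v\in R_q$ at
$(q-1)d+4\kappa(v)+2$, and put its ports at distance $1$ on either side. Then all
edges have length at most $d$. Consecutive vertices on the line are either
adjacent and $1$ apart, or they are ports with a common anchor and $2$ apart. By
the triangle inequality, no distance shrinks.

Conversely, let $\varphi$ be a solution. Ports are pairwise nonadjacent, so they
are at least $2$ apart, and they are at least $1$ from every anchor. Hence at most
$2m$ ports lie within distance $d$ on one side of an anchor. For $1\leq q\leq6$,
the $4m$ ports adjacent to $s_q$ must therefore be the $2m$ nearest ports on each
side. For $2\leq q\leq6$, the anchors $s_{q-1}$ and $s_q$ share exactly the $2m$
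ports of $R_q$, so these are precisely the ports between them. They need length
$1+2(2m-1)+1=d$, and $s_{q-1}s_q$ is an edge. Up to reflection and translation,
we conclude that $\varphi(s_q)=qd$ for $1\leq q\leq6$, and that ports occupy all
odd integers in $[d,6d]$.

A vertex $v$ of $J$ is within distance $d$ of its ports, so
$\varphi(v)\in[d,6d]$. Being at least $1$ from all ports and anchors, $v$ lies
midway between two consecutive ports. Both must be adjacent to $v$, so they are
its own. The ports of each of $R_3,R_4,R_5$ are thus split into consecutive pairs,
and the vertices of $R_q$ occupy the points $(q-1)d+4\kappa+2$ for
$0\leq\kappa<m$. The length limit on the edges of $J$ again gives a schedule.

\smallskip
Lemma~\ref{lem:tiles} now shows that both reductions are correct. In either graph,
delete the anchors and the tile of $e^*$. Every remaining component lies within
two tiles and their ports, or has at most six vertices. So the vertex integrity is
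$\cO(\Delta)$.
\qed\end{proof}

\subsection{From Layouts Back to Counter Machines}

\begin{lemma}\label{lem:back}
Parameterized by vertex integrity, \pbl{Bandwidth} of connected graphs and
\pbl{Distortion} have FPT reductions to \pbl{Counter Run}.
\end{lemma}

\begin{proof}
Let $d\geq1$ be the bound on the edge lengths. The diameter of $G$ is less than
$R:=(k+1)^2$. In \pbl{Distortion} we may push consecutive vertices together until
they are at their graph distance, which makes the positions integral. In
\pbl{Bandwidth} we may allow unused positions. Both problems thus ask for an
injective map to $\{0,\dots,Rd-1\}$ with edge lengths at most $d$. For
\pbl{Distortion}, consecutive vertices must in addition be at least their graph
distance apart. We may assume $d\leq Rn$, since otherwise the answer is yes.

Say that the position $qd+\kappa$, with $0\leq\kappa<d$, has row $q$ and column
$\kappa$. Visit the positions column by column, and within a column by decreasing
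row. An edge has length at most $d$ exactly when its ends are in the same row, or
they are in neighbouring rows and the end in the higher row is visited first.

The machine starts with counters holding $d$ and the numbers $h(\tau)$. A
\emph{status} of a piece consists of its type, a row for each of its vertices, and
the set of its vertices placed so far. There is one counter for each status, and
the corresponding information about $S$ is kept in the state. The machine first
guesses the rows of $S$ and then those of the pieces, one piece at a time, such
that the rows of adjacent vertices differ by at most one. It then visits the
positions. It leaves each one empty, or puts there an unplaced vertex of that row
whose neighbours in the next higher row are all placed, and updates the status.
For a vertex of $S$, this condition is checked by zero tests on the status
counters. In the end it tests that all vertices have been placed.

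For \pbl{Distortion}, we build the distances in $G$ between vertices of $S$ into
the machine. These determine the distance of any two vertices, given their roles
in their pieces and whether the pieces coincide. The at most $2R$ pieces
containing the first or the latest vertex of some row are kept in the state
instead of the counters, and these first and latest vertices are marked. The state
also holds, for each row, the numbers of empty positions before its first and after
its latest vertex, both truncated at $R$. This allows the machine to check
consecutive vertices of a row as they are placed. Since $G$ is connected, the
nonempty rows are consecutive, and the pairs across row boundaries are checked at
the end.

The machine has size at most $g(k)$ and needs at most $g(k)(n+d)$ steps, for a
computable function $g$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:second}]
The bandwidth of a graph is the maximum over its components, so the equivalence
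follows from Lemmas~\ref{lem:tour}, \ref{lem:frame} and~\ref{lem:back}.
\pbl{Counter Run} is in XP by a search through all configurations, and hence so
are both layout problems.

For the last claim we use the standard simulation of tapes by counters
(cf.~\cite{FMR}). Fix a nondeterministic polynomial-time linear-space Turing
machine, which we may assume to have one tape. Given an input of length $N$ and an
integer $D\geq1$, cut the tape into $D$ segments of length $\cO(N/D+1)$. Store each
segment as two stacks, holding its cells to the left of the head and its remaining
cells. Store each stack in a counter, as a number with nonzero digits in a fixed
base. With one scratch counter, pushing and popping take $2^{\cO(N/D+1)}$ steps,
and emptiness is a zero test. We use one copy of the finite control for each
segment. This gives an equivalent instance of \pbl{Counter Run} with $|M|=\cO(D)$.

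By Lemmas~\ref{lem:tour} and~\ref{lem:frame}, we obtain an equivalent instance of
either layout problem with
\begin{equation}\label{eq:size}
k=\cO(D)\qquad\text{and}\qquad n\leq2^{\cO(N/D)}\cdot(ND)^{\cO(1)},
\end{equation}
in time polynomial in the latter bound. The hidden constants depend only on the
Turing machine. For a large enough constant $D$, an $f(k)\cdot n^{\cO(1)}$
algorithm solves this instance in time $\cO(2^{\varepsilon N})$.
\qed\end{proof}

\begin{corollary}
Unless the Exponential Time Hypothesis fails, neither \pbl{Bandwidth} nor
\pbl{Distortion} can be solved in time $2^{2^{o(k)}}\cdot n^{\cO(1)}$ on graphs of
vertex integrity $k$.
\end{corollary}

\begin{proof}
A 3-CNF formula with $\nu$ clauses has length $N=\cO(\nu\log\nu)$. Apply
\eqref{eq:size} with $D=\lceil K\log\nu\rceil$ for a constant $K$. Satisfiability
is then decided in time $2^{\nu^{o(1)}}\cdot2^{\cO(\nu/K)}$. As $K$ is arbitrary,
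this contradicts the hypothesis, which by~\cite{IPZ} excludes time
$\cO(2^{\delta\nu})$ for some $\delta>0$.
\qed\end{proof}

\section{Conclusions}

The four layout problems are all tractable for vertex cover, and our results
separate them at vertex integrity. The cuts of a layout depend only on the sequence
of increments, so equal blocks can be gathered and only the cluster sizes matter. A
limit on each edge length instead makes the order of the pieces essential.

For \pbl{Cutwidth}, Theorem~\ref{thm:main} does not extend to treedepth unless
$\mathrm{FPT}=\mathrm{W[1]}$, by~\cite{JJPS}. We leave open whether
$\mathrm{FPT}\neq\mathrm{W[1]}$ or the Exponential Time Hypothesis excludes every
FPT algorithm for \pbl{Counter Run}, and hence for \pbl{Bandwidth} and
\pbl{Distortion}. The obstacle is that a graph of vertex integrity $k$ is described
by only $2^{\cO(k^2)}\log n$ bits, so a reduction would have to compress its input
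very strongly.

\begin{thebibliography}{99}

\bibitem{AK} Abdel-Wahab, H.M., Kameda, T.: Scheduling to minimize maximum
cumulative cost subject to series-parallel precedence constraints. Oper. Res. 26
(1978)

\bibitem{AH} Adolphson, D., Hu, T.C.: Optimal linear ordering. SIAM J. Appl.
Math. 25 (1973)

\bibitem{CRS} Christian, R., Richter, R.B., Salazar, G.: Zarankiewicz's conjecture
is finite for each fixed $m$. J. Combin. Theory Ser. B 103 (2013)

\bibitem{CLLLM} Czerwi\'nski, W., Lasota, S., Lazi\'c, R., Leroux, J., Mazowiecki,
F.: The reachability problem for Petri nets is not elementary. J. ACM 68 (2021)

\bibitem{DPS} D\'{\i}az, J., Petit, J., Serna, M.: A survey of graph layout
problems. ACM Comput. Surv. 34 (2002)

\bibitem{DDH} Drange, P.G., Dregi, M.S., van 't Hof, P.: On the computational
complexity of vertex integrity and component order connectivity. Algorithmica 76
(2016)

\bibitem{FLMRS} Fellows, M.R., Lokshtanov, D., Misra, N., Rosamond, F.A., Saurabh,
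S.: Graph layout problems parameterized by vertex cover. In: ISAAC 2008

\bibitem{FMR} Fischer, P.C., Meyer, A.R., Rosenberg, A.L.: Counter machines and
counter languages. Math. Systems Theory 2 (1968)

\bibitem{GHKKO} Gima, T., Hanaka, T., Kiyomi, M., Kobayashi, Y., Otachi, Y.:
Exploring the gap between treedepth and vertex cover through vertex integrity.
Theor. Comput. Sci. 918 (2022)

\bibitem{GKKMV} Gima, T., Kim, E.J., K\"ohler, N., Melissinos, N., Vasilakis, M.:
Bandwidth parameterized by cluster vertex deletion number. In: IPEC 2023

\bibitem{HS} Hlin\v en\'y, P., Sankaran, A.: Exact crossing number parameterized
by vertex cover. In: GD 2019. arXiv:1906.06048

\bibitem{IPZ} Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly
exponential complexity? J. Comput. Syst. Sci. 63 (2001)

\bibitem{JJPS} Jacobsen, K., Jansen, K., Pirotton, L., Schumacher, B.: New insights
into the parameterized complexity of cutwidth. arXiv:2611.34501 (2026)

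\bibitem{Kan} Kannan, R.: Minkowski's convex body theorem and integer programming.
Math. Oper. Res. 12 (1987)

\bibitem{Len} Lenstra, H.W.: Integer programming with a fixed number of variables.
Math. Oper. Res. 8 (1983)

\bibitem{Lok} Lokshtanov, D.: Parameterized integer quadratic programming:
variables and coefficients. arXiv:1511.00310 (2015)

\bibitem{Mon} Monien, B.: The bandwidth minimization problem for caterpillars with
hair length 3 is NP-complete. SIAM J. Algebraic Discrete Methods 7 (1986)

\bibitem{MS} Monma, C.L., Sidney, J.B.: Sequencing with series-parallel precedence
constraints. Math. Oper. Res. 4 (1979)

\end{thebibliography}

\end{document}
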